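# Counting the negative eigenvalues of the Bethe–Hessian by a second moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephan and Zhu proved that, in a sparse stochastic block model of average degree $d\ge2$, the negative outliers of the Bethe–Hessian count the eigenvalues of the model above the Kesten–Stigum threshold. Dong and McKenzie extended this to $d>1$. Both proofs rest on the spectral theory of the non-backtracking matrix. We give a short, self-contained proof that does not use that matrix. We write down an approximate inverse of the centred Bethe–Hessian and bound its error by a second moment. The proof covers every $d>1$ and improves the tolerance in the theorem from $(\log n)^{-a}$ to $n^{-1/21}$.

## 1. Introduction

### The theorem

Fix a symmetric nonnegative $r\times r$ matrix $P$ and a probability vector $\pi$ with positive entries. Assume that every row of $Q=P\operatorname{diag}(\pi)$ sums to $d>1$. The eigenvalues $\mu_1,\dots,\mu_r$ of $Q$ are real. Let
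$$r_+=\#\{i:\mu_i>\sqrt d\},\qquad r_-=\#\{i:\mu_i<-\sqrt d\}.$$

Let $\sigma:[n]\to[r]$ give label $a$ to $\pi_an$ vertices. Join each pair of distinct vertices $x,y$ independently with probability $p_{xy}=P_{\sigma(x)\sigma(y)}/n$. Let $A$ be the adjacency matrix of this graph and $D$ its diagonal degree matrix. The *Bethe–Hessian* is
$$H(t)=t^2I-tA+D-I.$$
For real $t$, let $N(t)$ be the number of negative eigenvalues of $H(t)$, and $N_\varepsilon(t)$ the number below $-\varepsilon$. We write "whp" for "with probability tending to $1$".

**Theorem 1.** *Let $d>1$. There is $\varepsilon_0=\varepsilon_0(P,\pi)>0$ such that whp, simultaneously for all $\varepsilon\in[n^{-1/21},\varepsilon_0]$,*
$$N_\varepsilon(\sqrt d)=N(\sqrt d+\varepsilon)=r_+,\qquad N_\varepsilon(-\sqrt d)=N(-\sqrt d-\varepsilon)=r_-.$$

### Previous results

The count was predicted by Saade, Krzakala and Zdeborová [12]. For growing degree, assortative cases were proved in [8, 7]. For fixed degree there are two results.

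* **Stephan and Zhu [14]** proved these identities for $d\ge2$, with $\varepsilon$ small and fixed or $\varepsilon=(\log n)^{-a}$, $0<a<1$. This is their main theorem, "Estimating the number of communities".
* **Dong and McKenzie [4]** proved them for $d>1$, with $\varepsilon$ small and fixed or $\varepsilon=(\log n)^{-a}$, $0<a<1/2$. Their later paper [5] uses the count to identify the outliers and their eigenvectors.

Both proofs bound $N(t)$ above by a count of real eigenvalues of the non-backtracking matrix $B$, following Mohanty, Raghavendra and Wu [10]. Both then import the description of the spectrum of $B$ due to Bordenave, Lelarge and Massoulié [2], or its refinement [13]. That description is the deepest ingredient. It is proved by a high-order trace method together with couplings to branching processes.

The lower bounds need further work. In [14], the outliers of $B$ are shown to be real and semisimple, and degree-weighted inner products of their eigenvectors are computed from Galton–Watson martingales. In [4], test vectors are built on the local limit of the 2-core and extended to the whole graph.

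### What is new

Theorem 1 contains both counting theorems, and its proof quotes no result about random graphs or random matrices. It uses orthogonality of products of independent centred variables, the inequalities of Markov and Chebyshev, standard linear algebra, and Cauchy's estimate for a derivative. It needs no trace method, branching process, local limit or 2-core. The location of the eigenvalues of $B$, previously the main input, becomes a corollary (Section 5). We do not treat the separate results of [14] on eigenvectors and growing degree.

The idea is as follows. For any graph and small $z$, the inverse of $I+(z^2D-zA)/(1-z^2)$ is the generating function of non-backtracking walks. We centre the edge variables in this generating function and keep only the walks with at most one cycle. This gives an approximate inverse $S$ of a centred Bethe–Hessian $M$. Although $S$ has large Frobenius norm, $MS-I$ has Frobenius norm $o(1)$. A second moment therefore suffices to show that $M$ is invertible, and the count reduces to an $r\times r$ problem.

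Several ingredients have precedents. Self-avoiding walks and centred edge variables are used for block models in [9, 11, 6]. Walks with at most one cycle are the tangle-free walks of [2]. Sums over self-avoiding paths approximate a Gaussian resolvent in [3]. The elimination leading to (6) is the one behind the Ihara–Bass formula [1]. Step 2 of Section 4 is an argument from [14]. Testing $H(\sqrt d)$ on vectors adapted to another parameter also appears in [14, 4].

### Notation

Throughout, $n$ is large, and constants $C$ depend only on $P$ and $\pi$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Euclidean norm of the entries of an array.

Let $\bar A=(p_{xy})_{x,y\in[n]}$, diagonal included. Choose real eigenvectors $\phi_i$ of $Q$, orthonormal in $L^2(\pi)$. Put $\Phi_{xi}=\phi_i(\sigma(x))/\sqrt n$ and $\Lambda=\operatorname{diag}(\mu_i)$. Then
$$\bar A=\Phi\Lambda\Phi^\top,\qquad \Phi^\top\Phi=I,\qquad |\Phi_{xi}|\le C/\sqrt n .$$
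For complex $|z|<1$, the *centred Bethe–Hessian* is
$$M(z)=I+\frac{z^2D-zA}{1-z^2}+z\bar A .$$
Thus, for $|t|>1$,
$$H(t)=(t^2-1)\bigl(M(1/t)-t^{-1}\Phi\Lambda\Phi^\top\bigr).\tag{1}$$

## 2. Walks with at most one cycle

For an edge $e$ of the complete graph $K_n$, put
$$X_e=\frac{A_e-p_e}{1-p_e},\qquad q_e=\mathbb EX_e^2=\frac{p_e}{1-p_e}.$$
The $X_e$ are independent and centred. They are normalised so that **$X_e=1$ whenever $A_e=1$.** Also $|X_e|\le1$, $\mathbb E|X_e|=2p_e$, and
$$\sum_{u\ne x}q_{xu}\le d_n:=\frac d{1-\max_{v,w}p_{vw}}=d+O(1/n).$$

For a set $F$ of edges, let $X_F=\prod_{e\in F}X_e$ and $q_F=\prod_{e\in F}q_e$. Then $\mathbb EX_FX_{F'}=q_F\mathbf 1_{F=F'}$. If no set occurs more than $m$ times in a list $(F_j)$, Cauchy–Schwarz gives, for real constants $a_j$,
$$\mathbb E\Bigl(\sum_ja_jX_{F_j}\Bigr)^2\le m\sum_ja_j^2q_{F_j}.\tag{2}$$

Let $\gamma=(x_0,\dots,x_k)$ be a walk in $K_n$, of length $|\gamma|=k\ge0$. Call it *good* if it is non-backtracking ($x_{i+2}\ne x_i$) and the graph formed by its edges has at most one cycle. Call a good walk *cyclic* if that graph has a cycle. Otherwise it is a *path*, and repeats no vertex.

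In the symbols $X_\gamma$, $q_\gamma$ and $X_{\gamma\setminus e}$, the walk stands for its *set* of edges, so a repeated edge is counted once. From now on $\kappa=k+1$.

**Lemma 2.**

(a) *At most two good walks have a given edge set, length, first vertex and last vertex.*

(b) *The sum of $q_\gamma$ over paths of length $k$ is at most $nd_n^k$. The sum $T_k^\circ$ over cyclic walks of length $k$, and the sum $T_k$ over all good walks of length $k$, satisfy*
$$T_k^\circ\le C\kappa^4d_n^k,\qquad T_k\le Cn\kappa^4d_n^k .$$

*Proof.* A path is determined by its edge set and first vertex. Now take a cyclic walk. Deleting the edges of the cycle from its graph leaves a forest, in which each tree contains exactly one vertex of the cycle. A non-backtracking walk in a tree repeats no vertex, so the walk cannot leave the cycle and return to it. It therefore follows the unique path from its first vertex to the cycle, runs around the cycle in one direction, and follows the unique path from the cycle to its last vertex. Given the data in (a), only the direction is free. This proves (a).

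Up to relabelling the vertices, a cyclic walk of length $k$ is determined by four integers in $[0,k]$:

* the length of the first path;
* the length of the cycle;
* the number of steps on the cycle;
* the number of edges shared by the two paths, which form a common segment starting at the cycle.

So there are at most $\kappa^4$ patterns.

For a tree with at most $k$ edges, the sum of $\prod_e q_e$ over all labellings by distinct vertices is at most $nd_n^k$: sum out the leaves one at a time. This gives the bound for paths. For a cyclic pattern, first remove one edge of the cycle and bound its factor $q_e$ by $C/n$. This gives the bound on $T_k^\circ$. Adding the two bounds gives the one on $T_k$. ∎

## 3. The approximate inverse

All sums over $\gamma$ below run over good walks. Define
$$S(z)_{xy}=\sum_{\gamma:\,x\to y}z^{|\gamma|}X_\gamma .$$
For fixed $n$, Lemma 2(a) bounds the number of good walks of length $k$ independently of $k$. Hence this series, and the similar ones below, converge absolutely for $|z|<1$. Reversing walks shows that $S^\top=S$. Put
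$$\delta=n^{-1/20},\qquad \rho=\frac1{\sqrt d+\delta}.$$

**Proposition 3.** *Whp, for all complex $|z|\le\rho$,*
$$\|MS-I\|\le n^{-3/10}\log^2n,\qquad \|S\Phi\|\le n^{1/5}\log n,\qquad \|\Phi^\top S\Phi-I\|\le n^{-3/10}\log n .$$

*Proof.* **An exact formula for $MS-I$.** Write $S_x$ for row $x$ of $S$, and likewise for other matrices. If $\gamma$ starts at $u\ne x$, let $x\gamma$ be the walk that steps from $x$ to $u$ and then follows $\gamma$. Define row vectors $g_{xu}$ and $b_{xu}$ by
$$g_{xu}(y)=\sum_{\substack{\gamma:\,u\to y\\ x\gamma\text{ good}}}z^{|\gamma|}X_{\gamma\setminus xu},\qquad 
b_{xu}(y)=\sum_{\substack{\gamma:\,u\to y\\ x\gamma\text{ has more than one cycle}}}z^{|\gamma|}X_\gamma .$$
When $u=x$, conditions on $x\gamma$ count as false, and we set $X_{xx}=0$. Splitting walks by their first step gives
$$S_x=I_x+z\sum_uX_{xu}g_{xu}.\tag{3}$$

Suppose that $A_{xu}=1$, so that $X_{xu}=1$. For a good walk $\gamma$ from $u$, exactly one of the following holds: $x\gamma$ is good, or the first step of $\gamma$ goes to $x$, or $x\gamma$ has more than one cycle. Hence
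$$S_u=g_{xu}+zg_{ux}+b_{xu}.\tag{4}$$
Subtract $z$ times the same equation with $x$ and $u$ exchanged:
$$S_u-zS_x=(1-z^2)g_{xu}+b_{xu}-zb_{ux}.\tag{5}$$

By the definition of $M$,
$$(MS)_x=S_x-\frac z{1-z^2}\sum_uA_{xu}(S_u-zS_x)+z\sum_up_{xu}S_u .$$
Insert (3) and (5), and use $X_e-A_e=p_e(X_e-1)$. We obtain
$$(MS-I)_x=z\sum_up_{xu}\bigl(S_u-g_{xu}+X_{xu}g_{xu}\bigr)-\frac z{1-z^2}\sum_uA_{xu}(b_{xu}-zb_{ux}).\tag{6}$$

If a good walk $\gamma$ from $u$ avoids $x$, then $x\gamma$ is good and $X_{\gamma\setminus xu}=X_\gamma$. Such walks cancel in $S_u-g_{xu}$. So the first sum in (6) is row $x$ of $U-V+W$, where
$$U_{xy}=\sum_{\gamma\text{ visits }x}p_{xu}z^{|\gamma|}X_\gamma,\qquad 
V_{xy}=\sum_{\substack{\gamma\text{ visits }x\\ x\gamma\text{ good}}}p_{xu}z^{|\gamma|}X_{\gamma\setminus xu},\qquad 
W_{xy}=\sum_{x\gamma\text{ good}}p_{xu}z^{|\gamma|}X_{x\gamma}.$$
In these three sums $\gamma$ ends at $y$, and $u$ denotes its first vertex.

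For the second sum in (6), let $\tilde b$ be the array $(A_{xu}b_{xu}(y))_{x,u,y}$. A given vertex has degree at least $j$ with probability at most $d^j/j!$, so whp all degrees are at most $\log n$. On that event, Cauchy–Schwarz in $u$ and $|1-z^2|\ge1-1/d$ give
$$\|MS-I\|_F\le\|U\|_F+\|V\|_F+\|W\|_F+C\sqrt{\log n}\,\|\tilde b\|_F\qquad(|z|\le\rho).\tag{7}$$

**The second moment.** Let $Z$ be one of the six arrays in the table below, and let $Z^{(k)}$ be its coefficient of $z^k$. We claim that
$$\mathbb E\|Z^{(k)}\|_F^2\le C\kappa^6d_n^k/n\qquad\text{for all }k\ge0.\tag{8}$$
Apply (2) to each entry of $Z^{(k)}$ and sum over the entries. The table gives a valid multiplicity $m$ and a bound on the total of the terms $a_j^2q_{F_j}$.

| $Z$ | $m$ | total of the $a_j^2q_{F_j}$ |
|---|---|---|
| $n^{-1/2}S\Phi$ | $2\kappa$ | $Cn^{-2}\,T_k$ |
| $\Phi^\top(S-I)\Phi$ | $2\kappa^2$ | $Cn^{-2}\,T_k$ |
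| $U$ | $2\kappa$ | $Cn^{-2}\,\kappa T_k$ |
| $W$ | $2$ | $Cn^{-2}\,T_{k+1}$ |
| $V$ | $2\kappa$ | $Cn^{-1}\,T^\circ_{k+1}$ |
| $\tilde b$ | $2$ | $Cn^{-1}\,\kappa T^\circ_k$ |

*The first four rows.* Every coefficient $a_j$ is $O(1/n)$. Given the edge set, an endpoint of the walk that is not fixed by the entry has at most $\kappa$ possible values. Lemma 2(a) then gives $m$. (In the second row only $k\ge1$ occurs.) For $U$, each walk contributes to at most $\kappa$ entries, one for each vertex $x$ that it visits.

*The row $V$.* The good walk $x\gamma$ visits $x$ twice, so it is cyclic. Moreover $p_{xu}^2q_{\gamma\setminus xu}\le(C/n)q_{x\gamma}$. This gives the total. For the multiplicity, fix $x$, $y$ and the set $F=\gamma\setminus xu$. The first edge of $\gamma$ is not $xu$, so $u$ is one of the at most $\kappa$ vertices of $F$. Given $u$, the walk $x\gamma$ has edge set $F\cup\{xu\}$, and Lemma 2(a) applies.

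*The row $\tilde b$.* If $\gamma$ is good and $x\gamma$ has more than one cycle, then $\gamma$ is cyclic, visits $x$, and does not use the edge $xu$. Thus $b_{xu}$ is independent of $A_{xu}$. We take out the factor $\mathbb EA_{xu}\le C/n$ and apply (2) to the coefficient of $b_{xu}(y)$. Each cyclic walk occurs for at most $\kappa$ values of $x$.

In every row, Lemma 2(b) now gives (8).

**Summing over $k$.** Since $1-\rho\sqrt{d_n}\ge\delta/C$, (8) implies
$$\mathbb E\sup_{|z|\le\rho}\|Z\|_F\le\sum_k\rho^k\,\mathbb E\|Z^{(k)}\|_F\le\frac C{\sqrt n}\sum_k\kappa^3\bigl(\rho\sqrt{d_n}\bigr)^k\le\frac{C}{\delta^4\sqrt n}=Cn^{-3/10}.$$
By Markov's inequality, whp all six suprema are at most $n^{-3/10}\log n$. Together with (7), this proves the proposition. ∎

For fixed $z$ we also need a bound on $S\Phi$ that does not grow with $n$.

**Lemma 4.** *There is a constant $C$ such that, for each fixed real $z$ with $dz^2<1$, whp $\|S(z)\Phi\|_F^2\le C/(1-dz^2)$.*

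*Proof.* Fix $K$, and let $\xi=\|\sum_{k\le K}z^kS^{(k)}\Phi\|_F^2$. Distinct paths from a given vertex have distinct edge sets, none of which is the edge set of a cyclic walk. So orthogonality, (2) and Lemma 2 give
$$\mathbb E\xi\le C\sum_{k\le K}z^{2k}d_n^k+O_K(1/n)\le\frac C{1-dz^2}+O_K(1/n),$$
where the first error term accounts for the cyclic walks.

Expand $\xi$ as a sum of terms $O(1/n)\,X_\gamma X_{\gamma'}$, over pairs of walks with a common first vertex. Two terms are independent unless they share an edge. If they share one, their four walks form a connected graph, with $v\le4K+4$ vertices and at least $v-1$ edges. Since $|X_e|\le1$ and $\mathbb E|X_e|\le C/n$, the covariance of the two terms is then $O_K(n^{-2}n^{1-v})$. For each $v$ there are $O_K(n^v)$ such quadruples of walks. Hence $\operatorname{Var}\xi=O_K(1/n)$, and whp $\xi\le C/(1-dz^2)+1$.

Finally, (8) for $n^{-1/2}S\Phi$ and Markov's inequality give
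$$\limsup_{n\to\infty}\ \mathbb P\Bigl(\Bigl\|\sum_{k>K}z^kS^{(k)}\Phi\Bigr\|_F>1\Bigr)\le C\sum_{k>K}\kappa^3\bigl(|z|\sqrt d\bigr)^k .$$
The right side tends to $0$ as $K\to\infty$, and the bound on $\xi$ does not depend on $K$. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem 1

Work on the event of Proposition 3, and let $R=MS-I$. Transposing gives $SM=I+R^\top$. Hence $M(z)$ is invertible for all $|z|\le\rho$, with $M^{-1}=(I+R^\top)^{-1}S$. For real $z$ the matrix $M(z)$ is real symmetric, and $M(0)=I$. By continuity,
$$M(z)\text{ is positive definite for all }z\in[-\rho,\rho].\tag{9}$$

For complex $|t|\ge\sqrt d+\delta$, define
$$Y(t)=M(1/t)^{-1}\Phi,\qquad G(t)=\Phi^\top Y(t).$$
With $z=1/t$ we have $\|Y-S\Phi\|\le2\|R\|\,\|S\Phi\|$. Therefore, uniformly in $t$,
$$\|Y(t)\|\le2\|S(1/t)\Phi\|,\qquad\|G(t)-I\|\le3n^{-1/10}\log^3n=o(\delta).\tag{10}$$

### Step 1: the count $N(t)$

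Let $t$ be real with $|t|\ge\sqrt d+\delta$. By (9) we may define $L=M(1/t)^{-1/2}\Phi$. By (1), $H(t)$ is congruent to $I-t^{-1}L\Lambda L^\top$, so the two matrices have the same number of negative eigenvalues.

Since $L^\top L=G$, the nonzero eigenvalues of $L\Lambda L^\top$ are, with multiplicity, those of the symmetric $r\times r$ matrix $G^{1/2}\Lambda G^{1/2}$. By (10), this matrix is $\Lambda+o(\delta)$. Weyl's inequality gives
$$N(t)=\#\{i:\mu_i/t>1\}\qquad\text{if }|t|\ge\sqrt d+\delta\text{ and }\min_i|t-\mu_i|\ge\delta.\tag{11}$$
Choose $\varepsilon_0>0$ so that no $|\mu_i|$ lies in $(\sqrt d,\sqrt d+2\varepsilon_0]$. Then
$$N\bigl(\pm(\sqrt d+\varepsilon)\bigr)=r_\pm\qquad\text{for all }\varepsilon\in[\delta,\varepsilon_0].$$

For the remaining two steps, fix a sign and put $t_0=\pm\sqrt d$.

### Step 2: $N_\varepsilon(t_0)\le r_\pm$

Let $\theta=1+\delta/\sqrt d$. Since $D\succeq0$,
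$$\theta^{-1}H(\theta t_0)=H(t_0)+(\theta-1)\bigl(dI-\theta^{-1}(D-I)\bigr)\preceq H(t_0)+C\delta I .$$
If $\varepsilon\ge n^{-1/21}$, then $\varepsilon>C\delta$. The min–max principle and Step 1 give $N_\varepsilon(t_0)\le N(\theta t_0)=r_\pm$.

### Step 3: $N_\varepsilon(t_0)\ge r_\pm$

We test $H(t_0)$ on the columns of $Y(t)$, where $t=t_0+h$. Here $h$ has the sign of $t_0$, and $|h|\in(0,1]$ is a constant chosen below. By (1),
$$H(t)Y(t)=\Phi J(t),\qquad\text{where }J(t)=(t^2-1)\bigl(I-t^{-1}\Lambda G(t)\bigr).$$
Multiply this identity, and its derivative in $t$, on the left by $Y^\top$. Since $Y^\top\Phi=G$, $Y^\top H=J^\top\Phi^\top$ and $\Phi^\top Y'=G'$, we get
$$Y^\top HY=GJ,\qquad Y^\top H'Y=GJ'-J^\top G'.$$

The function $G$ is holomorphic and satisfies (10) on the disc of radius $|h|/2$ about $t$. Cauchy's estimate gives $G'(t)=o(1)$. So, with $J_0(t)=(t^2-1)(I-\Lambda/t)$,
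$$Y^\top H(t)Y=J_0(t)+o(1),\qquad Y^\top H'(t)Y=J_0'(t)+o(1).$$

Because $H$ is quadratic, $H(t_0)=H(t)-hH'(t)+h^2I$. By Taylor's formula, $J_0(t)-hJ_0'(t)=J_0(t_0)+O(h^2)$. By (10) and Lemma 4, whp $\|Y(t)\|^2\le C_1/|h|$. Combining these facts,
$$\bigl\|Y^\top H(t_0)Y-(d-1)(I-\Lambda/t_0)\bigr\|\le C_2|h|+o(1),\tag{12}$$
where $C_1$ and $C_2$ do not depend on $h$.

The set $\mathcal I=\{i:\mu_i/t_0>1\}$ has $r_\pm$ elements, and we may assume it is nonempty. Put
$$\beta=(d-1)\min_{i\in\mathcal I}(\mu_i/t_0-1)>0,$$
and fix $h$ with $C_2|h|<\beta/2$. For every nonzero $a\in\mathbb R^r$ supported on $\mathcal I$, (12) gives
$$(Ya)^\top H(t_0)(Ya)<-\frac\beta2\|a\|^2\le-\frac{\beta|h|}{2C_1}\|Ya\|^2 .$$
In particular $Ya\ne0$, so these vectors span a space of dimension $r_\pm$. By the min–max principle, $N_\varepsilon(t_0)\ge r_\pm$ for all $\varepsilon\le\beta|h|/(2C_1)$. Decreasing $\varepsilon_0$ accordingly, for both signs, completes the proof of Theorem 1. ∎

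## 5. Two consequences

This section is not needed for Theorem 1.

**The empirical degree.** Let $\hat d$ be the average degree of the graph. Whp $|\hat d-d|\le n^{-1/3}$, by Chebyshev's inequality, and $\|A\|\le\log n$, by the degree bound in Section 3. So $|\hat d^{1/2}-d^{1/2}|$ and $\|H(\pm\hat d^{1/2})-H(\pm d^{1/2})\|$ are both $o(n^{-1/21})$. Since Theorem 1 is simultaneous in $\varepsilon$, its identities remain true with $\hat d$ in place of $d$ for $2n^{-1/21}\le\varepsilon\le\varepsilon_0/2$. This recovers the parameter-free version in [14].

**The non-backtracking spectrum.** The matrix $B$ is indexed by the directed edges of the graph, with $B_{(u,v),(x,y)}=\mathbf 1\{v=x,\ y\ne u\}$. The Ihara–Bass formula [1] states that, for a graph with $m$ edges,
$$\det(tI-B)=(t^2-1)^{m-n}\det H(t)\qquad(t\ne\pm1).$$
The next statement recovers the eigenvalue locations of [2] for this model, and the reality and semisimplicity proved in [14]. Its bound on the remaining eigenvalues improves the bound $\sqrt d+O(\log\log n/\log n)$ used in [14].

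**Corollary 5.** *Let $\delta=n^{-1/20}$. Whp the following holds. If $\mu$ is an eigenvalue of $Q$ of multiplicity $\nu$ with $\mu^2>d$, then $B$ has exactly $\nu$ eigenvalues in the disc $|t-\mu|<\delta$, counted with algebraic multiplicity. They are real and semisimple. All eigenvalues of $B$ outside these discs have modulus less than $\sqrt d+\delta$.*

*Proof.* For $|t|\ge\sqrt d+\delta$, (1) gives
$$\det H(t)=(t^2-1)^n\,t^{-r}\det M(1/t)\,\det\bigl(tI-\Lambda G(t)\bigr).$$
So the eigenvalues of $B$ in this region are the zeros of the last factor, with multiplicity. Wherever $\min_i|t-\mu_i|\ge\delta$, (10) shows that this factor equals $(1+o(1))\det(tI-\Lambda)$, uniformly in $t$. This excludes zeros outside the discs, and Rouché's theorem gives exactly $\nu$ zeros in the disc about $\mu$.

By (11), $N(\mu-\delta)$ and $N(\mu+\delta)$ differ by $\nu$. The ordered eigenvalues of $H(t)$ are continuous in $t$, so $\sum_t\dim\ker H(t)\ge\nu$, the sum being over real $t$ in the disc. For such $t$ and $y\in\ker H(t)$, put $f_{(u,v)}=ty_v-y_u$. Then
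$$(Bf)_{(u,v)}=t(Ay)_v-ty_u-(D_{vv}-1)y_v=tf_{(u,v)}.$$
If $f=0$, then $(t^2-1)y_v=0$ for every $v$: use the two orientations of an edge at $v$, or $H(t)y=0$ if $v$ is isolated. Thus $y\mapsto f$ embeds $\ker H(t)$ in $\ker(B-tI)$. The geometric multiplicities of the real eigenvalues in the disc therefore account for all $\nu$ of its eigenvalues. ∎
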